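\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Hn}{\mathcal{H}^{n-1}}
\newcommand{\K}{\mathcal{K}}

\title{A sharp chain rule formula in $BV_p$\\ under separate regularity assumptions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the distributional derivative of $v(x)=B(x,u(x))$ when $u:\Omega\subset\R^n\to\R^d$ has bounded $p$-variation, $1\le p<\infty$. We assume only that $B$ has bounded $q$-variation in the first variable and is of class $C^s$ in the second, each time uniformly with respect to the other variable. We prove that a chain rule formula of Vol'pert type holds for all such $B$ and $u$ if and only if
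\[
\frac1p+\frac{s-1}{qs+m}>1,
\]
where $m=\min\{p,d\}$ if $n=1$ and $m=d$ if $n\ge2$. For $p=1$ a uniform $C^1$ dependence is enough, and the formula of Crasta and De Cicco is a special case.
\end{abstract}

\noindent\textbf{Key words.} Chain rule, $BV$ functions, $p$-variation, nonlinear Young integral

\noindent\textbf{AMS subject classifications.} Primary: 26A45, 26B30; Secondary: 26A42, 46F10

\section{Introduction}

Vol'pert's chain rule \cite{Vol} (see also \cite[Theorem 3.96]{AFP}) describes the derivative of $v=B(u)$, where $B\in C^1(\R^d)$ and $u$ is a bounded $BV$ map from an open set $\Omega\subset\R^n$ to $\R^d$:
\begin{equation}\label{volpert}
Dv=\nabla B(\widetilde u)\cdot\widetilde Du+[B(u^+)-B(u^-)]\,\nu\,\Hn\lfloor J_u .
\end{equation}
Here $\widetilde u$ is the approximate limit, $\widetilde Du$ is the diffuse part of $Du$, and $u^\pm$ are the traces on the jump set $J_u$, oriented by $\nu$. Ambrosio and Dal Maso \cite{ADM} found the form of \eqref{volpert} which is valid for Lipschitz functions $B$.

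Semicontinuity problems and conservation laws with discontinuous flux lead to compositions $v(x)=B(x,u(x))$ in which $B(\cdot,z)$ is only $BV$. Scalar functions $u$ were treated by De Cicco, Fusco and Verde \cite{DCFV}; see \cite{CDM} for recent results on divergence-measure fields. Crasta and De Cicco \cite[Theorem 4.1]{CD} treated vector valued functions of one variable, assuming among other things that the measure $D_xB(\cdot,z)$ depends on $z$ in a Lipschitz way. To our knowledge, the most general vectorial result is that of Ambrosio, Crasta, De Cicco and De Philippis \cite{ACDD}. It holds for every $n$. It requires a modulus of continuity for $z\mapsto\widetilde D_xB(\cdot,z)$ and a single measure dominating all the measures $|D_xB(\cdot,z)|$.

These theorems have two limitations. They impose conditions which couple the two variables of $B$, and they require $u\in BV$. Entropy solutions of conservation laws with discontinuous flux, however, may leave $BV$ \cite{ADGV}, and their regularity is measured by the $p$-variation \cite{GJP}. For functions of one variable with bounded $p$-variation, autonomous chain rules are due to Norvai\v{s}a \cite{Nor} for $p<3$, and Cont and Perkowski \cite{CP} treated continuous paths of arbitrary roughness by means of compensated Riemann sums. Nonautonomous formulas are provided by the nonlinear Young integral \cite{CG,HL,Gal}, again under joint conditions on $B$.

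\medskip
In this paper we remove both limitations, and we find exactly how much smoothness in $z$ is needed to do so. Let $u$ have bounded $p$-variation, let $B(\cdot,z)$ have bounded $q$-variation uniformly in $z$, and let $B(x,\cdot)$ be of class $C^s$ uniformly in $x$. We show (Theorem \ref{main}) that, if
\begin{equation}\label{star}
\frac1p+\frac{s-1}{qs+m}>1,\qquad
m:=\begin{cases}\min\{p,d\}&\text{if }n=1,\\ d&\text{if }n\ge2,\end{cases}
\end{equation}
then a chain rule holds. For $p<2$ it reads
\begin{equation}\label{intro}
\begin{split}
Dv={}&\lim_{\eps\to0}(\nabla_xB_\eps)(x,u)+\lim_{\eps\to0}(D_zB)(x,u)\cdot\nabla u_\eps\\
&+\Big[B^*(x,u^+)-B^*(x,u^-)-\big((D_zB)(\cdot,u)\big)^*\cdot(u^+-u^-)\Big]\nu\,\Hn\lfloor J_u .
\end{split}
\end{equation}
The subscript $\eps$ denotes mollification in $x$, the star denotes the mean of the two traces, and both limits exist in the sense of distributions. For $p\ge2$ the differential $D_zB$ is replaced by a Taylor polynomial. If \eqref{star} is violated, even with equality, the chain rule is false (Theorem \ref{sharp}).

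For a $BV$ dependence on $x$, that is $q=1$, condition \eqref{star} becomes
\[
s>p+m(p-1).
\]
The threshold is $2p-1$ for scalar functions, and $p^2$ for curves in $\R^d$ with $d\ge p$. If $B$ is smooth in $z$, every finite $p$ is allowed. For $p=1$ we need only the equicontinuity of $D_zB(x,\cdot)$, so that both coupling conditions of \cite{ACDD} can be dropped.

The two limits in \eqref{intro} need not be measures. This is unavoidable, because under our assumptions $v$ may have unbounded variation even if $u(x)=x$. When $D_xB(\cdot,z)$ has a dominated density which is continuous in $z$, as in \cite{CD,ACDD}, the condition $s>p$ is enough and the first limit is an explicit measure (Corollary \ref{explicit}). We consider only bounded functions $u$, and the formulas for a merely Lipschitz dependence on $z$ in \cite{ADM,DCFV} are not contained in ours.

\medskip
The proof begins, as in \cite{CD}, with a mollification of $B$, and then restricts the problem to lines. The main observation is that an increment of $B$ in $x$ which has a large $z$-derivative at one point must be large on a set of $z$ of definite measure. The variations of the functions $B(\cdot,z)$ and the size of the range of $u$ then bound the number of such increments. This replaces the coupling conditions, and the point-removal argument of Young \cite{You} can be applied.

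In Section 2 we describe the jumps of functions of bounded $p$-variation in several variables. Section 3 contains the one-dimensional tools, and Section 4 the chain rule. In Section 5 we recover the formulas of \cite{CD,ACDD}. In Section 6 we prove that \eqref{star} is necessary.

\section{Functions of bounded $p$-variation}

Since our results are local, we assume that $\Omega\subset\R^n$ is open, bounded and convex. We use the notation of \cite{AFP}.

Let $1\le p<\infty$. For a function $f$ on an interval we set
\[
pV_p(f):=\sup_{t_0<\dots<t_N}\sum_{i=1}^N|f(t_i)-f(t_{i-1})|^p,\qquad
V_p(f):=\inf\{pV_p(g):g=f\text{ a.e.}\}.
\]
If $V_p(f)<\infty$, then $f$ has a \emph{c\`adl\`ag} representative, that is, a right continuous one with left limits. Every right continuous representative attains the infimum: its values are limits of averages over $[t,t+h]$, and Jensen's inequality applies. The functional $V_p^{1/p}$ is a seminorm, and it is lower semicontinuous in $L^1$.

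For $f:\Omega\to\R^d$, $e\in S^{n-1}$ and $y\in e^\perp$, let $f^e_y(t):=f(y+te)$ and
\[
V_p(f;e):=\int_{e^\perp}V_p(f^e_y)\,dy,\qquad V_p(f):=\sup_{e\in S^{n-1}}V_p(f;e),
\]
where $dy$ is the measure $\Hn$. We denote by $BV_p(\Omega;\R^d)$ the space of bounded Borel functions with $V_p(f)<\infty$. For $n=1$ this is Wiener's space. For every $n$ we have $BV_1=BV\cap L^\infty$ (see \cite[Section 3.11]{AFP}), and $BV_p$ contains both $BV_1$ and $C^{0,1/p}$.

The jump set $J_u$ of any locally integrable function is countably $\Hn$-rectifiable, by a theorem of Del Nin \cite{DN}. We need to know that it can be computed on lines. A general criterion of this kind is studied in \cite{AT}; in our case there is a direct proof.

\begin{proposition}\label{slice}
Let $u\in BV_p(\Omega;\R^d)$ and $e\in S^{n-1}$.
\begin{itemize}
\item[(i)] Let $\Sigma\subset\Omega$ be a countably $\Hn$-rectifiable set, oriented by $\nu$. Then the one-sided approximate limits $u^\pm$ exist $\Hn$-a.e.\ on $\Sigma$. For a.e.\ $y\in e^\perp$, at every $x=y+te\in\Sigma$ we have $\nu\cdot e\ne0$, and $u^e_y(t_\pm)$ equals $u^\pm(x)$ if $\nu\cdot e>0$ and $u^\mp(x)$ otherwise.
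\item[(ii)] For a.e.\ $y\in e^\perp$, the function $u^e_y$ jumps at $t$ if and only if $y+te\in J_u$.
\end{itemize}
\end{proposition}

\begin{proof}
We may assume $n\ge2$. Let $\tau$ be a Borel function on a Borel set $E\subset e^\perp$, with $y+\tau(y)e\in\Omega$. By the theorems of Egorov and Lusin, almost all of $E$ is covered by countably many compact sets $F\subset E$ on which $\tau$ and $\zeta^\pm(y):=u^e_y(\tau(y)_\pm)$ are continuous, and on which these one-sided limits are uniform. Let $y_0$ be a density point of $F$ at which $\tau$ is approximately differentiable. Near $x_0:=y_0+\tau(y_0)e$, the sets $\{y+te:y\in F,\ \pm(t-\tau(y))>0\}$ differ from two half-spaces by sets of density zero. Hence
\begin{equation}\label{blow}
\zeta^\pm(y_0)\text{ are the one-sided approximate limits of }u\text{ at }x_0 .
\end{equation}

The set $\Sigma$ is covered, up to an $\Hn$-null set, by countably many $C^1$ graphs in suitable directions. Thus \eqref{blow} gives the existence of $u^\pm$. The set where $\nu\cdot e=0$ has negligible projection on $e^\perp$, by the area formula. For the rest of $\Sigma$ we can use graphs in the direction $e$, and (i) follows.

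One implication in (ii) follows from (i) with $\Sigma=J_u$. For the other, discard a null set of $y$. The pairs $(y,t)$ such that $u^e_y$ jumps at $t$ then form a Borel set with countable sections. By the Lusin--Novikov theorem, this set is a countable union of graphs of Borel functions $\tau$. By \eqref{blow}, it is enough to show that each such $\tau$ is approximately differentiable a.e.\ on each set $F$.

Splitting $F$ into small compact pieces, we may assume that there are an interval $I\supset\tau(F)$ and two balls $U^\pm\subset\R^d$, at distance $\eta>0$, such that for every $y\in F$
\[
u(y+te)\in U^\pm\quad\text{for a.e.\ }t\in I\text{ with }\pm(t-\tau(y))>0 .
\]
Let $\ell\subset e^\perp$ be a line parallel to a vector $e'$ of an orthonormal basis of $e^\perp$. By Fubini's theorem, for almost every choice of ordered points $y_0,\dots,y_N\in F\cap\ell$,
\[
\eta^p\sum_i|\tau(y_i)-\tau(y_{i-1})|
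\le\int_I\sum_i|u(y_i+te)-u(y_{i-1}+te)|^p\,dt
\le\int_IV_p(u|_{\ell+te})\,dt .
\]
The last integral is finite for a.e.\ $\ell$, because $V_p(u;e')<\infty$. Since $\tau$ is continuous on $F$, it has bounded variation on the set of density points of $F\cap\ell$. Therefore $\tau$ has approximate partial derivatives a.e.\ in $F$. This implies approximate differentiability a.e.\ in $F$, by \cite[Theorem 3.1.4]{Fed}.
\end{proof}

\section{Approximation and interpolation results}

In the first two lemmas, $\mu$ is a finite positive measure on $\R$ and $\mu_{\alpha\beta}:=\mu(]\alpha,\beta])$. Moreover
\begin{equation}\label{Phi}
\Phi(\tau)=\tau\,\omega(\tau),\qquad \omega\text{ bounded and nondecreasing},\quad\omega(0_+)=0 .
\end{equation}

\begin{lemma}\label{small}
Let $R(\alpha,\beta)$, $\alpha<\beta$, be a Borel function with $|R(\alpha,\beta)|\le\Phi(\mu_{\alpha\beta})$. Assume that, for every $t$, it has a limit $R_t$ as $\alpha,\beta\to t$ with $\alpha<t\le\beta$. Then $\sum_t|R_t|$ and $h^{-1}\int|R(t,t+h)|\,dt$ are at most $\|\omega\|_\infty\mu(\R)$, and
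\[
\lim_{h\to0^+}\int\phi(t)\frac{R(t,t+h)}h\,dt=\sum_t\phi(t)R_t\qquad\forall\phi\in C_c(\R).
\]
\end{lemma}

\begin{proof}
The bounds follow from $|R_t|\le\|\omega\|_\infty\mu(\{t\})$ and $\int\mu_{t,t+h}\,dt=h\mu(\R)$. With the convention $0/0=0$, the integral in the statement equals
\[
\int\Big[\frac1h\int_{\tau-h}^{\tau}\phi(t)\frac{R(t,t+h)}{\mu_{t,t+h}}\,dt\Big]d\mu(\tau).
\]
The bracket is uniformly bounded. It tends to $\phi(\tau)R_\tau/\mu(\{\tau\})$ if $\tau$ is an atom of $\mu$, and to $0$ otherwise. We conclude by dominated convergence.
\end{proof}

Let $w:\R\to\R^d$ and $b:\R\to C_b(\R^d)$ be bounded c\`adl\`ag maps. For $\alpha<\beta$ and a partition $\pi=\{t_i\}$ of $[\alpha,\beta]$, we set
\begin{equation}\label{germ}
f_{\alpha\beta}:=b(\beta)-b(\alpha),\qquad G(\alpha,\beta):=f_{\alpha\beta}(w(\alpha)),\qquad G(\pi):=\sum_iG(t_{i-1},t_i).
\end{equation}
The next result is a variant of the sewing lemma with jumps; compare \cite{FZ}.

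\begin{lemma}\label{sew}
Assume that
\begin{equation}\label{maximal}
|G(\pi)-G(\alpha,\beta)|\le\Phi(\mu_{\alpha\beta})
\end{equation}
for all $\alpha<\beta$ and all partitions $\pi$ of $[\alpha,\beta]$. Then there is a c\`adl\`ag function $Y$ such that $G(\pi)\to Y(\beta)-Y(\alpha)$ as the mesh of $\pi$ tends to $0$. Moreover, for $\phi\in C^1_c(\R)$, the integrals $h^{-1}\int\phi(t)G(t,t+h)\,dt$ tend to $-\int\phi'Y\,dt$ as $h\to0^+$. They are bounded by $C\|\phi'\|_{L^1}(1+\mu(\R))$, where $C$ depends only on the bounds of $b$ and $\omega$.
\end{lemma}

\begin{proof}
Given $\eta>0$, choose $\alpha=c_0<\dots<c_N=\beta$ with $\mu(]c_{i-1},c_i[)\le\eta$. For a fine partition $\pi$ and $i\ge1$, let $c_i^-<c_i\le c_i^+$ be consecutive points of $\pi$, and put $c_0^+:=\alpha$. Applying \eqref{maximal} on the intervals $[c_{i-1}^+,c_i^-]$, we get
\[
\Big|G(\pi)-\sum_{i=1}^N\big[G(c_{i-1}^+,c_i^-)+G(c_i^-,c_i^+)\big]\Big|\le\omega(\eta)\mu(\R).
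\]
The finite sum converges as the mesh tends to $0$, because $b$ and $w$ are c\`adl\`ag. Since $\eta$ is arbitrary, $G(\pi)$ converges. The limit is an additive function of the interval, and this defines $Y$.

The function $R(\alpha,\beta):=Y(\beta)-Y(\alpha)-G(\alpha,\beta)$ is bounded by $\Phi(\mu_{\alpha\beta})$. Hence $Y$ is right continuous, and its oscillation is at most $C(1+\mu(\R))$. Separating the last interval of a partition of $[\alpha,t]$ and using \eqref{maximal} on the rest, we obtain in the limit
\[
\big|Y(t)-Y(\alpha)-(b(t)-b(t_-))(w(t_-))\big|\le\|b(t_-)-b(\alpha)\|_\infty+\Phi(\mu(]\alpha,t[)).
\]
The right-hand side vanishes as $\alpha\to t^-$. So $Y$ is c\`adl\`ag, and $R$ satisfies the assumptions of Lemma \ref{small} with $R_t=0$. The conclusion follows from $G(t,t+h)=Y(t+h)-Y(t)-R(t,t+h)$.
\end{proof}

For $s\ge1$, let $l$ be the largest integer strictly smaller than $s$. We write $C^s$ for the H\"older space $C^{l,s-l}$, normed by the maximum of $\|D^jf\|_\infty$, $0\le j\le l$, and of the H\"older constant of $D^lf$. The symbols $C^1$, $C^2$, $C^l$ keep their classical meaning. The next lemma is a local inequality of Gagliardo--Nirenberg type.

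\begin{lemma}\label{interp}
Let $s>1$, $q\ge1$, $\|f\|_{C^s(\R^d)}\le1$, and
\[
a(f,z):=\max_{0\le j\le l}|D^jf(z)|^{1/(s-j)}\le1 .
\]
There are constants $C,c>0$, depending only on $d,s,q$, such that
\begin{gather}
|f(z')-f(z)|\le C\big(a(f,z)^{s-1}|z'-z|+|z'-z|^s\big),\label{upper}\\
\int_{|z'-z|<r}|f(z')|^q\,dz'\ge c\,r^{qs+d}\qquad\text{if }0<r\le a(f,z).\label{lower}
\end{gather}
In particular $a(f,z)^s\le C\|f\|_\infty$.
\end{lemma}

\begin{proof}
Inequality \eqref{upper} follows from Taylor's formula, because $a^{s-j}h^j\le a^{s-1}h+h^s$ for $a,h\ge0$ and $1\le j\le s$.

To prove \eqref{lower}, choose $j$ with $|D^jf(z)|\ge r^{s-j}$. Let $P$ be the Taylor polynomial of $f$ at $z$ of degree $l$, and let $0<\delta\le1$. By scaling and the equivalence of norms on polynomials, the $L^q$ mean of $P$ on the ball of center $z$ and radius $\delta r$ is at least $c(\delta r)^j|D^jf(z)|\ge c\delta^lr^s$. On the same ball $|f-P|\le C\delta^sr^s$. Since $s>l$, it is enough to fix $\delta$ small.
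\end{proof}

\section{A chain rule formula in $BV_p(\Omega;\R^d)$}

Let $B:\Omega\times\R^d\to\R$ be a Borel function. We shall use the following conditions. Each is required for every closed ball $M\subset\R^d$, and a Lebesgue null set of points $x$ may be disregarded.
\begin{itemize}
\item[(B1)] $\sup_{z\in M}V_q(B(\cdot,z))<\infty$.
\item[(B2)] $\sup_{x\in\Omega}\|B(x,\cdot)\|_{C^s(M)}<\infty$.
\item[(B1$'$)] There is a finite measure $\sigma_M$ such that $|D_xB(\cdot,z)|\le\sigma_M$ for all $z\in M$.
\item[(B2$'$)] The family $\{B(x,\cdot):x\in\Omega\}$ is relatively compact in $C^1(M)$.
\end{itemize}

Let $k$ be the integer part of $p$, and put
\[
T(f;z,z'):=\sum_{j=1}^k\frac1{j!}D^jf(z)[z'-z]^j .
\]
Fix a radial mollifier $\varphi(x)=\varrho(|x|)$, supported in the unit ball. For $u\in BV_p(\Omega;\R^d)$ and $x$ at distance greater than $\eps$ from $\partial\Omega$, we define
\begin{align*}
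X_\eps(x)&:=\int\nabla\varphi_\eps(x-x')\,B(x',u(x))\,dx'=(\nabla_xB_\eps)(x,u(x)),\\
Z_\eps(x)&:=\int\nabla\varphi_\eps(x-x')\,T\big(B(x,\cdot);u(x),u(x')\big)\,dx' .
\end{align*}
If $p<2$, then $Z_\eps=(D_zB)(x,u)\cdot\nabla u_\eps$.

\begin{theorem}\label{main}
Let $1\le p,q,s<\infty$, and assume one of the following:
\begin{itemize}
\item[(a)] $B$ satisfies {\rm(B1)} and {\rm(B2)}, and \eqref{star} holds;
\item[(b)] $p=1$, $B$ satisfies {\rm(B2$'$)}, and $B(\cdot,z)\in BV_q(\Omega)$ for every $z$;
\item[(c)] $q=1$, $B$ satisfies {\rm(B1$'$)} and {\rm(B2)}, and $s>p$.
\end{itemize}
Let $u\in BV_p(\Omega;\R^d)$ and $v(x):=B(x,u(x))$. Then $X_\eps$ and $Z_\eps$ converge, as $\eps\to0$, to distributions $X$ and $Z$ of order at most one, which do not depend on $\varphi$. The traces $B^\pm(x,\cdot)$ exist for $\Hn$-a.e.\ $x\in J_u$. With $B^*:=(B^++B^-)/2$, the function
\[
\Theta:=B^*(x,u^+)-B^*(x,u^-)-\tfrac12\Big[T\big(B^-(x,\cdot);u^-,u^+\big)-T\big(B^+(x,\cdot);u^+,u^-\big)\Big]
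\]
is $\Hn$-integrable on $J_u$, and
\begin{equation}\label{chain}
Dv=X+Z+\Theta\,\nu\,\Hn\lfloor J_u .
\end{equation}
Moreover, in case {\rm(a)} we have $v\in BV_r(\Omega)$ whenever $r\ge p$ and $r>q+m/s$. In case {\rm(c)} we have $v\in BV_p(\Omega)$.
\end{theorem}

\begin{remark}
Condition \eqref{star} implies $\frac1p+\frac{s-1}s>1$, that is $s>p$. Hence $k\le l$, and $T$ is well defined.
\end{remark}

\begin{remark}
The proof shows that $X$ is an average, over all oriented lines, of derivatives of the nonlinear Stieltjes integrals
\[
\int B(dt,u(t))=\lim\sum_i\big[B(t_i,u(t_{i-1}))-B(t_{i-1},u(t_{i-1}))\big].
\]
On almost every line, with c\`adl\`ag representatives, the limit exists along arbitrary partitions with vanishing mesh.
\end{remark}

\noindent\textbf{Proof of Theorem \ref{main}.}
In Step 1 we restrict the data to lines. In Step 2, the only place where $m$ enters, we construct a measure which controls their increments. Step 3 verifies the assumptions of Lemmas \ref{small} and \ref{sew}. In Step 4 we obtain a formula for directional derivatives, and in Step 5 we average over the directions.

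\medskip\noindent{\sc Step 1.}
We set $B=0$ at the exceptional points $x$. We also multiply $B$ by a constant and by a smooth cutoff function of $z$ which equals $1$ near the closure of the range of $u$. Thus we may assume that all the functions $B(x,\cdot)$ vanish outside a closed ball $M$ and, in cases (a) and (c), that $\|B(x,\cdot)\|_{C^s}\le1/2$.

Let $\K$ be the closure of $\{B(x,\cdot):x\in\Omega\}$ in $C^l$, or in $C^1$ in case (b). It is compact, so its topology is that of pointwise convergence on $\Q^d$.

Fix $e\in S^{n-1}$. For a.e.\ $y\in e^\perp$, the slices of $u$ and of all the functions $B(\cdot,z)$, $z\in\Q^d$, have c\`adl\`ag representatives. Hence there are c\`adl\`ag maps $w$ and $b$, with values in $\R^d$ and $\K$, such that
\[
w(t)=u(y+te),\qquad b(t)=B(y+te,\cdot)\qquad\text{for a.e.\ }t .
\]
We extend them to $\R$ by their limits at the endpoints, and we use the notation \eqref{germ}. By right continuity, $pV_q(b(\cdot)(z))=V_q(B(\cdot,z)^e_y)$ for every $z\in\R^d$.

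In the same way, we apply Proposition \ref{slice}(i) to the functions $B(\cdot,z)$, $z\in\Q^d$. It follows that $x\mapsto B(x,\cdot)$ has one-sided approximate limits $B^\pm(x,\cdot)\in\K$ at $\Hn$-a.e.\ $x\in J_u$. For a.e.\ $y$, they are the one-sided limits of $b$.

\medskip\noindent{\sc Step 2.}
In cases (a) and (c) we set
\[
A(\alpha,\beta):=\sup_{\alpha\le t\le\beta}a(f_{\alpha\beta},w(t)),\qquad\kappa(\alpha,\beta):=A(\alpha,\beta)^\gamma,
\]
where $\gamma>qs+m$ is arbitrary in case (a), and $\gamma=s$ in case (c). In case (b) we choose numbers $c_z>0$ with $\sum_{z\in\Q^d}c_z(1+V_q(B(\cdot,z)))<\infty$, and we set
\[
\kappa(\alpha,\beta):=\sum_{z\in\Q^d}c_z|f_{\alpha\beta}(z)|^q .
\]
We claim that there is a function $\Lambda$ such that, for every finite family of nonoverlapping intervals $[\alpha_i,\beta_i]$,
\begin{equation}\label{claim}
\sum_i\kappa(\alpha_i,\beta_i)\le C\Lambda(y),\qquad\int_{e^\perp}\Lambda\,dy\le C .
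\end{equation}
Here and below, $C$ is independent of $e$ and $y$. In case (b) the claim is immediate.

In case (a), for $0<r\le1$, let $N(r)$ be the number of indices with $A(\alpha_i,\beta_i)>r$. Let $E_r$ be the $r$-neighborhood of $w(\R)$. By \eqref{lower},
\[
c\,N(r)\,r^{qs+d}\le\int_{E_r}\sum_i|f_{\alpha_i\beta_i}(z)|^q\,dz\le\int_{E_r}V_q(B(\cdot,z)^e_y)\,dz .
\]
If $m=d$, we take $\Lambda(y):=\int_MV_q(B(\cdot,z)^e_y)\,dz$, whose integral is bounded by (B1).

Otherwise $n=1$ and $m=p$. Ordering the points in time, we see that an $r$-separated subset of $w(\R)$ has at most $1+V_p(u)r^{-p}$ elements. Hence $|E_r|\le Cr^{d-p}$; we use (B1) and take $\Lambda:=1$.

In both situations $N(r)\le C\Lambda\,r^{-qs-m}$. Therefore
\[
\sum_iA(\alpha_i,\beta_i)^\gamma=\gamma\int_0^1r^{\gamma-1}N(r)\,dr\le C\Lambda .
\]

In case (c), for an interval $I$, let $g_I$ be the density of the absolutely continuous part of the measure $E\mapsto\sigma_M(E+Ie)$ on $e^\perp$. By the slicing formula for $BV$ functions \cite[Theorem 3.103]{AFP},
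\[
\int_E|D(B(\cdot,z)^e_y)|(I)\,dy\le\sigma_M(E+Ie).
\]
Using this for $z\in\Q^d$, we find that $\|f_{\alpha\beta}\|_\infty\le g_{]\alpha,\beta]}(y)$ for a.e.\ $y$ and all rational $\alpha<\beta$. Since $g_I$ is additive in $I$, we get $\sum_i\|f_{\alpha_i\beta_i}\|_\infty\le g_\R(y)=:\Lambda(y)$ for rational endpoints. By right continuity this holds for all endpoints. Now \eqref{claim} follows from the last assertion of Lemma \ref{interp}.

In cases (a) and (c), the increment of $b(t)(w(t))$ between $\alpha$ and $\beta$ is at most $A(\alpha,\beta)^s+C|w(\beta)-w(\alpha)|$. So \eqref{claim} proves the assertions on the variation of $v$.

Let $W(t)$ be the supremum of $\sum_i[\kappa(\alpha_i,\beta_i)+|w(\beta_i)-w(\alpha_i)|^p]$ over finite families of nonoverlapping intervals in $]-\infty,t]$. Then $W$ is nondecreasing, and
\[
\kappa(\alpha,\beta)+|w(\beta)-w(\alpha)|^p\le W(\beta)-W(\alpha).
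\]
We apply this to $\alpha+h$, $\beta+h$ and let $h\to0^+$. Since $b$ and $w$ are right continuous, the measure $\mu=\mu^y:=DW$ satisfies
\begin{equation}\label{control}
\kappa(\alpha,\beta)+|w(\beta)-w(\alpha)|^p\le\mu_{\alpha\beta},\qquad\int_{e^\perp}\mu^y(\R)\,dy\le C .
\end{equation}

\medskip\noindent{\sc Step 3.}
Let
\begin{align*}
R(\alpha,\beta):={}&\big[f_{\alpha\beta}(w(\beta))-f_{\alpha\beta}(w(\alpha))\big]\\
&+\big[b(\alpha)(w(\beta))-b(\alpha)(w(\alpha))-T(b(\alpha);w(\alpha),w(\beta))\big].
\end{align*}
We prove that there is a function $\Phi$ as in \eqref{Phi}, independent of $e$ and $y$, such that \eqref{maximal} holds and $|R(\alpha,\beta)|\le\Phi(\mu_{\alpha\beta})$.

Consider first cases (a) and (c). In case (a), we use \eqref{star} to fix $\gamma$ so close to $qs+m$ that
\[
\theta:=\min\Big\{\frac1p+\frac{s-1}\gamma,\ \frac sp,\ \frac{k+1}p\Big\}>1 .
\]
In case (c) the same inequality holds because $s>p$. Let $t\in[\alpha',\beta']\subset[\alpha,\beta]$ and $t'\in[\alpha,\beta]$. By \eqref{upper}, \eqref{control} and the boundedness of $b$,
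\begin{equation}\label{mixed}
|f_{\alpha'\beta'}(w(t'))-f_{\alpha'\beta'}(w(t))|\le C\min\{1,\mu_{\alpha\beta}^\theta\}.
\end{equation}
This estimates the first bracket in $R$. The second bracket obeys the same bound, by Taylor's formula.

Let $\pi$ be a partition of $[\alpha,\beta]$ with $N$ interior points. One of them satisfies $\mu_{t_{i-1}t_{i+1}}\le2\mu_{\alpha\beta}/N$. Removing it changes $G(\pi)$ by
\[
f_{t_it_{i+1}}(w(t_{i-1}))-f_{t_it_{i+1}}(w(t_i)).
\]
We remove all the interior points in this way. By \eqref{mixed},
\[
|G(\pi)-G(\alpha,\beta)|\le C\sum_{N\ge1}\min\{1,(2\mu_{\alpha\beta}/N)^\theta\}\le C\min\{\mu_{\alpha\beta},\mu_{\alpha\beta}^\theta\}.
\]
So we can take $\omega(\tau)=C\min\{1,\tau^{\theta-1}\}$.

In case (b), let
\[
\omega_0(\tau):=\sup\Big\{\|Df\|_\infty:\ f\in\K-\K,\ \sum_zc_z|f(z)|^q\le\tau\Big\}.
\]
By compactness, $\omega_0$ is bounded and $\omega_0(0_+)=0$. Summing by parts and using \eqref{control} with $p=1$, we get
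\[
|G(\pi)-G(\alpha,\beta)|=\Big|\sum_{\alpha<t_i<\beta}\big[f_{t_i\beta}(w(t_i))-f_{t_i\beta}(w(t_{i-1}))\big]\Big|\le\omega_0(\mu_{\alpha\beta})\,\mu_{\alpha\beta}.
\]
The first bracket in $R$ has the same bound. The second is at most $\omega_1(\mu_{\alpha\beta})\mu_{\alpha\beta}$, where $\omega_1$ is a bounded common modulus of continuity of the gradients of the elements of $\K$. We take $\omega=\omega_0+\omega_1$.

\medskip\noindent{\sc Step 4.}
Fix $\phi\in C^1_c(\Omega)$. For small $h>0$, put
\begin{align*}
X^e_h(x)&:=h^{-1}\big[B(x+he,u(x))-B(x,u(x))\big],\\
Z^e_h(x)&:=h^{-1}\,T\big(B(x,\cdot);u(x),u(x+he)\big).
\end{align*}
For a.e.\ $x=y+te$ in the support of $\phi$, we have
\begin{equation}\label{discrete}
\frac{v(x+he)-v(x)}h=X^e_h(x)+Z^e_h(x)+\frac{R(t,t+h)}h,
\end{equation}
and $X^e_h(x)=G(t,t+h)/h$.

We apply Lemmas \ref{small} and \ref{sew} on each line. Their bounds are at most $C\|\phi\|_{C^1}(1+\mu^y(\R))$, so \eqref{control} allows us to pass to the limit under the integral in $y$. Thus $\int\phi X^e_h\,dx$ converges to a limit $\langle X^e,\phi\rangle$. The integral of $\phi$ times the last term in \eqref{discrete} converges to $\int_{e^\perp}\sum_t\phi(y+te)R_t\,dy$, where
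\[
R_t=b(t)(w(t))-b(t)(w(t_-))-T\big(b(t_-);w(t_-),w(t)\big).
\]
By \eqref{discrete}, $\int\phi Z^e_h\,dx$ also converges, to a limit $\langle Z^e,\phi\rangle$. All these integrals are bounded by $C\|\phi\|_{C^1}$, uniformly in $e$ and $h$.

Notice that $R_t=0$ unless $w$ jumps at $t$. On $J_u$ define
\[
\Theta_\pm:=B^\pm(x,u^\pm)-B^\pm(x,u^\mp)-T\big(B^\mp(x,\cdot);u^\mp,u^\pm\big),
\]
so that $\Theta=(\Theta_+-\Theta_-)/2$. Proposition \ref{slice}, Step 1 and the area formula give
\begin{equation}\label{direc}
e\cdot Dv=X^e+Z^e+\big[\Theta_+(\nu\cdot e)^++\Theta_-(\nu\cdot e)^-\big]\Hn\lfloor J_u ,
\end{equation}
where $(\nu\cdot e)^\pm$ are the positive and negative parts. They also give
\[
\int_{J_u}\big[|\Theta_+|(\nu\cdot e)^++|\Theta_-|(\nu\cdot e)^-\big]d\Hn=\int_{e^\perp}\sum_t|R_t|\,dy\le C .
\]
Integrating this inequality in $e$, we see that $\Theta_\pm$ are integrable on $J_u$.

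\medskip\noindent{\sc Step 5.}
Since $\nabla\varphi_\eps$ has zero integral, in polar coordinates
\[
X_\eps=-\int_{S^{n-1}}\int_0^1\varrho'(r)\,r^n\,X^e_{\eps r}\,e\,dr\,d\Hn(e),
\]
and the same formula relates $Z_\eps$ to $Z^e_{\eps r}$. Moreover $-\int_0^1\varrho'(r)r^n\,dr=n/\Hn(S^{n-1})$. Let $de$ be the normalized measure on the sphere. By Step 4 and dominated convergence,
\[
X_\eps\to X:=n\int X^e\,e\,de,\qquad Z_\eps\to Z:=n\int Z^e\,e\,de .
\]
These limits do not depend on $\varphi$. Finally, $n\int e\otimes e\,de$ is the identity, and $n\int(\nu\cdot e)^\pm e\,de=\pm\nu/2$. Multiplying \eqref{direc} by $ne$ and integrating, we obtain \eqref{chain}. \qed

\bigskip
In the following corollary we compute $X$ and $Z$ in two situations where they are measures.

\begin{corollary}\label{explicit}
Let the assumptions of Theorem \ref{main} hold with $q=1$.
\begin{itemize}
\item[(i)] Suppose that $D_xB(\cdot,z)=\psi(\cdot,z)\,\sigma$ for every $z$. Here $\sigma$ is a finite positive measure, and $\psi$ is a Borel function, continuous in $z$, with $\sup_{z\in M}|\psi(\cdot,z)|\in L^1(\sigma)$ for every ball $M$. (This implies {\rm(B1$'$)}.) Then, with $u^\pm:=\widetilde u$ outside $J_u$,
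\[
X=\frac{\psi(x,u^+)+\psi(x,u^-)}2\,\sigma .
\]
\item[(ii)] If $p=1$, then
\begin{equation}\label{p1}
Dv=X+(D_z\widetilde B)(x,\widetilde u)\cdot\widetilde Du+\big[B^*(x,u^+)-B^*(x,u^-)\big]\nu\,\Hn\lfloor J_u .
\end{equation}
In particular, $v\in BV(\Omega)$ if and only if $X$ is a finite measure.
\end{itemize}
\end{corollary}

\begin{proof}
(i) Let $S$ be the set of points at which $u$ has neither an approximate limit nor a jump. By Proposition \ref{slice}(i), $S$ meets every rectifiable hypersurface in an $\Hn$-null set. By the coarea formula, $|D_xB(\cdot,z)|(S)=0$ for every $z$. Hence $\psi(x,\cdot)\equiv0$ for $\sigma$-a.e.\ $x\in S$, and the formula is meaningful. Now
\[
\int\phi X_\eps\,dx=\int\Big[\int\varphi_\eps(x-x')\phi(x)\psi(x',u(x))\,dx\Big]d\sigma(x').
\]
For $x'\notin S$, the bracket tends to $\frac12\phi(x')[\psi(x',u^+(x'))+\psi(x',u^-(x'))]$. We conclude by dominated convergence.

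(ii) Let $g:=(D_zB)(\cdot,u)$. Then $\int\phi Z_\eps\,dx=\int((\phi g)*\varphi_\eps)\cdot dDu$. The approximate discontinuity sets of $u$ and of $B(\cdot,z)$, $z\in\Q^d$, are $\sigma$-finite for $\Hn$, and hence $|\widetilde Du|$-negligible \cite[Theorem 3.78 and Proposition 3.92]{AFP}. By the compactness of $\K$, the function $g$ has the approximate limit $(D_z\widetilde B)(x,\widetilde u)$ at $|\widetilde Du|$-a.e.\ point. It has the traces $(D_zB^\pm)(x,u^\pm)$ at $\Hn$-a.e.\ point of $J_u$. Therefore $Z=g^*\cdot Du$, and the jump part of this measure cancels the last term of $\Theta$.
\end{proof}

\section{Comparison with earlier chain rule formulas}

Theorem 4.1 of \cite{CD} concerns $\Omega=]a,b[$ and $u\in BV$. With good representatives of the functions $B(\cdot,z)$, its assumptions are the following, where $M$ is any compact set.
\begin{itemize}
\item[(A1)] The functions $B(\cdot,z)$ are $BV$, with jumps in a fixed countable set $\mathcal N$.
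\item[(A2)] $|D_xB(\cdot,z)-D_xB(\cdot,z')|\le|z-z'|\mu_M$ for $z,z'\in M$, with $\mu_M$ a finite measure.
\item[(A3)] $B(x,\cdot)\in C^1$ for $x\notin\mathcal N$, with gradient uniformly bounded on $M$.
\item[(A4)] The functions $D_zB(\cdot,z)$ are $BV$.
\item[(A5)] $D^c_xB(\cdot,z)\ll\lambda$ for a fixed finite Cantor measure $\lambda$.
\end{itemize}

\begin{proposition}
Under {\rm(A1)--(A3)} and {\rm(A5)}, Theorem \ref{main}{\rm(b)} and both parts of Corollary \ref{explicit} apply. They give $v\in BV(]a,b[)$ and the formula of \cite{CD}:
\begin{align*}
Dv={}&(\nabla_xB)(x,u)\,dx+\frac{dD^c_xB(\cdot,z)}{d\lambda}\Big|_{z=u(x)}\lambda+(D_zB)(x,u)\cdot\widetilde Du\\
&+\sum_{x\in\mathcal N\cup J_u}\big[B(x_+,u(x_+))-B(x_-,u(x_-))\big]\delta_x .
\end{align*}
\end{proposition}

\begin{proof}
Let $M$ be a closed ball. For $x<x'$ outside $\mathcal N$, (A2) gives
\[
\sup_M|D_zB(x',\cdot)-D_zB(x,\cdot)|\le\mu_M(]x,x'[).
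\]
Up to finitely many points, $]a,b[$ is a finite union of open intervals of arbitrarily small $\mu_M$-measure. So these gradients form a totally bounded subset of $C(M)$, and (B2$'$) follows.

Let $\mathcal N=\{x_i\}$ and $\sigma:=\mathcal L^1+\lambda+\sum_i2^{-i}\delta_{x_i}$. By (A1) and (A5), the measures $D_xB(\cdot,z)$ have densities with respect to $\sigma$. By (A2), for $\sigma$-a.e.\ $x$ these densities are Lipschitz in $z\in\Q^d\cap M$, with constant $(d\mu_M/d\sigma)(x)$. Their continuous extension is a function $\psi$ as in Corollary \ref{explicit}(i).

We insert the resulting expression of $X$ in \eqref{p1}. The diffuse terms are those in the statement. The mass at a point $x$ is
\[
\tfrac12\sum_\pm\big[B^+(x,u^\pm)-B^-(x,u^\pm)\big]+B^*(x,u^+)-B^*(x,u^-)=B^+(x,u^+)-B^-(x,u^-).
\qedhere
\]
\end{proof}

\begin{remark}
In \cite{ACDD} it is assumed that $B(\cdot,z)\in BV_{\rm loc}(\R^n)$, that $D_zB$ is bounded (H1) and locally equicontinuous in $z$ (H2), and that the two coupling conditions recalled in the Introduction hold (H3, H4). By (H1) and (H2) alone, Theorem \ref{main}(b) applies locally to $B(x,z)-B(x,0)$. Adding back $B(x,0)$ changes $Dv$ and $X$ by the same measure. Hence, for bounded $u\in BV$, formula \eqref{p1} holds without (H3) and (H4). When these also hold, the results of \cite{ACDD} on the densities and traces of $B$ provide a function $\psi$ as in Corollary \ref{explicit}(i), and \eqref{p1} becomes their formula.
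\end{remark}

\begin{remark}
Theorem \ref{main} covers functions $B$ whose superposition operator does not map $BV$ into itself. That separate conditions do not imply this property was shown by Ma\'ckowiak \cite{Mac}; see also \cite{BBKM}. Here is an example which is smooth in $z$.

Take functions $\chi_i\in C_c^\infty(]0,1[)$ with disjoint supports, $0\le\chi_i\le1$, and $\chi_i=1$ on an open interval $I_i$. Let $\eps_i:=2^{-i}/\|\chi_i\|_{C^i}$. Choose $g_i\in C_c^\infty(I_i)$ with $|g_i|\le1$ and $V_1(g_i)=1/\eps_i$. Then
\[
B(x,z):=\sum_i\eps_i\,g_i(x)\chi_i(z)
\]
satisfies (B1) with $q=1$ and (B2) for every $s$. So \eqref{chain} holds for every $p$. On the other hand, $B(x,x)=\sum_i\eps_ig_i(x)$ has infinite variation.
\end{remark}

\section{Optimality of the exponents}

For a function $B$ on $\Omega\times\R^d$, we set
\[
\|B\|:=\sup_x\|B(x,\cdot)\|_{C^s(\R^d)}+\sup_zV_q(B(\cdot,z))^{1/q}.
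\]

\begin{theorem}\label{sharp}
Let $n,d\ge1$ and $1\le p,q,s<\infty$, and assume that \eqref{star} does not hold. Then there are a continuous function $u\in BV_p(\Omega;\R^d)$ and a function $B$, with $\|B\|<\infty$ and $k$ times continuously differentiable in $z$, for which the chain rule \eqref{chain} fails.

If $p>1$, they can be chosen so that, for some test function $\phi$, both $\int\phi X_\eps\,dx$ and $\int\phi Z_\eps\,dx$ are unbounded as $\eps\to0$. In this case there are also functions $B_i\in C_c^\infty(\Omega\times\R^d)$, supported in a fixed compact set, such that
\begin{equation}\label{blowup}
\sup_i\|B_i\|<\infty,\qquad\int_\Omega(\partial_{x_1}B_i)(x,u(x))\,dx\to+\infty .
\end{equation}
\end{theorem}

By \eqref{blowup}, the failure for $p>1$ is not caused by our approximation scheme. No definition of $(D_xB)(x,u)$ can agree with the classical one for smooth $B$ and be continuous with respect to $\|B\|$.

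We first construct a curve which oscillates at every scale and whose range is as large as possible. It is a modification of Peano's curve.

\begin{lemma}\label{curve}
For every $p\ge1$ there are a curve $w\in C^{0,1/p}([0,1];[0,1]^d)$ and integers $N_j$, with $C^{-1}3^{pj}\le N_j\le C3^{pj}$, such that:
\begin{itemize}
\item[(i)] each interval $I=[(i-1)/N_j,i/N_j]$ is mapped into a closed cube $Q_I$ of side $3^{-j}$, parallel to the axes, and its endpoints are mapped to opposite vertices;
\item[(ii)] $|\{t:|w(t)-z|\le r\}|\le Cr^{\min\{p,d\}}$ for all $z\in\R^d$ and $r>0$.
\end{itemize}
\end{lemma}

\begin{proof}
Two opposite vertices of $[0,3]^d$ can be joined by a path made of one main diagonal of each of the $3^d$ unit subcubes. This follows by induction on $d$. The path in dimension $d-1$ has an odd number of steps. We run through it forwards, backwards and forwards, while the last coordinate alternates between $0$ and $1$, then between $1$ and $2$, and then between $2$ and $3$. We call this the Peano path.

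Let $w_0$ be the diagonal of $[0,1]^d$. Suppose that $w_j$ runs with constant speed through $N_j$ diagonals of triadic cubes of side $3^{-j}$. We obtain $w_{j+1}$ by applying one of the following operations to all these diagonals.
\begin{itemize}
\item We divide the diagonal into three equal parts. Then $N_{j+1}=3N_j$.
\item We replace it by the Peano path of its cube, traversed $3^i$ times in alternating directions, for some $i\ge0$. Then $N_{j+1}=3^{d+i}N_j$.
\end{itemize}

If $p\ge d$, we use only the second operation, with $N_j=3^{\lfloor pj\rfloor}$. Then all the cubes of side $3^{-j}$ are used equally often.

If $p<d$, we use the second operation with $i=0$ when $N_j\le3^{pj}$, and the first one otherwise. Then $|\log_3N_j-pj|\le d$, and no cube is used twice.

The curves $w_j$ converge uniformly to a curve $w$ which satisfies (i), and (i) implies the H\"older continuity. In both cases, the intervals $I$ associated with a given cube of side $3^{-j}$ have total length at most $C3^{-j\min\{p,d\}}$. This gives (ii).
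\end{proof}

\noindent\textbf{Proof of Theorem \ref{sharp}.}
Fix $\chi\in C_c^\infty(\{|z|<1\})$ with $\chi(z)=z_1$ for $|z|\le1/2$.

In Steps 1--3 we assume $p>1$, and we put $p':=p/(p-1)$. Decreasing $q$ and increasing $s$ only strengthens the statement. The left-hand side of \eqref{star} tends to $1+1/p$ as $q\to1$ and $s\to\infty$. So we may assume that equality holds:
\begin{equation}\label{crit}
p'(s-1)=qs+m .
\end{equation}
This implies $q<p'$ and $s>p$.

\medskip\noindent{\sc Step 1.}
Let $w$ be the curve of Lemma \ref{curve}. We prove that, for every $L>0$, there is $F\in C_c^\infty(]0,1[\times\R^d)$, vanishing for $|z|\ge\sqrt d+1$, such that
\begin{gather}
\int_0^1(\partial_tF)(t,w(t))\,dt\ge L,\qquad\sup_t\|F(t,\cdot)\|_{C^s}\le C,\label{F1}\\
\sup_zV_q(F(\cdot,z))\le C\ \text{ if }n=1,\qquad\int V_q(F(\cdot,z))\,dz\le C\ \text{ if }n\ge2.\label{F2}
\end{gather}
From now on $C$ does not depend on $L$.

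Let $K$ be a positive integer, and define $r_j\le1$ by
\[
r_j^{qs+m}N_j=K^{-q}.
\]
Since $qs+m>p$, we have $\sqrt d\,3^{-j}\le r_j/4$ for large $j$. We consider only such $j$.

For each of the $N_j$ intervals $I$ of Lemma \ref{curve}(i), let $z_I$ be the center of $Q_I$. The values of the first component $w^1$ at the endpoints of $I$ differ by $3^{-j}$. Smoothing a multiple $\pm\mathbf 1_I$, we find a smooth function $g_I$, supported in the interior of $I$, such that
\[
|g_I|\le1,\qquad\int|g_I'|\,dt\le2,\qquad\int g_I'\,w^1\,dt\ge\tfrac12\,3^{-j}.
\]
Let
\[
F_j(t,z):=r_j^s\sum_Ig_I(t)\,\chi\Big(\frac{z-z_I}{r_j}\Big).
\]
For $t\in I$ we have $|w(t)-z_I|\le r_j/4$, so $\chi$ is evaluated where it is linear. By \eqref{crit},
\[
\int_0^1(\partial_tF_j)(t,w(t))\,dt\ge\tfrac12\,r_j^{s-1}N_j3^{-j}\ge c\,r_j^{s-1}N_j^{1/p'}=c\,K^{-q/p'} .
\]
Since $V_q(f)\le(2\|f\|_\infty)^{q-1}V_1(f)$, we also have
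\[
V_q(F_j(\cdot,z))\le Cr_j^{qs}\,\#\{I:|z-z_I|<r_j\}.
\]
By Lemma \ref{curve}(ii), this cardinality is at most $CN_jr_j^{\min\{p,d\}}$. Its integral in $z$ is $CN_jr_j^d$. Therefore $F_j$ satisfies \eqref{F2} with $CK^{-q}$ in place of $C$.

Choose $j_1<\dots<j_K$ with $r_{j_{i+1}}\le r_{j_i}/6$, and let $F:=\sum_iF_{j_i}$. Then \eqref{F2} follows from Minkowski's inequality. The integral in \eqref{F1} is at least $cK^{1-q/p'}$, which exceeds $L$ for large $K$.

It remains to bound the $C^s$ norm. The $z$-derivatives of order at most $l$ are bounded by geometric series. Since $l+1\ge2$, the function $D_z^{l+1}F_j(t,\cdot)$ vanishes outside the annulus $r_j/4\le|z-w(t)|\le5r_j/4$. For $j=j_1,\dots,j_K$ these annuli are disjoint, so that
\[
|D_z^{l+1}F(t,z)|\le C|z-w(t)|^{s-l-1}.
\]
The exponent belongs to $]-1,0]$. Hence the integral of the right-hand side over a segment of length $\delta$ is at most $C\delta^{s-l}$, and \eqref{F1} is proved.

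If $n=1$, we may assume that $[0,1]\subset\Omega$. Then \eqref{blowup} follows by taking $u=w$, extended by constants.

\medskip\noindent{\sc Step 2.}
We prove \eqref{blowup} for $n\ge2$. We write $x=(t,y)\in\R\times\R^{n-1}$. The variable $y$ will be used to turn the integral bound in \eqref{F2} into a uniform one.

Given $L$, let $F$ be as in Step 1. Extending $w$ by constants and mollifying, we obtain a smooth curve $\overline w$ with $V_p(\overline w)\le C$ and $\int(\partial_tF)(t,\overline w(t))\,dt\ge L/2$.

The function $H(z):=V_q(F(\cdot,z))$ is continuous and has compact support. By Lemma \ref{curve}(ii), the curve corresponding to the exponent $d$ maps $\mathcal L^1$ to a measure bounded by $C\mathcal L^d$. Approximating that curve uniformly, we find a smooth map $\zeta:\R\to[0,1]^d$ such that
\[
\sup_z\int_0^1H(z-\zeta(y_1))\,dy_1\le C .
\]
Fix $\vartheta\in C_c^\infty(]-1,2[^n)$ equal to $1$ on $[0,1]^n$, and $\vartheta_0\in C_c^\infty(]0,1[^{n-1})$ with integral $1$. Let
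\[
U(t,y):=\vartheta(t,y)\big(\overline w(t)+\zeta(y_1)\big),\qquad\widehat F(t,y,z):=\vartheta_0(y)F(t,z-\zeta(y_1)).
\]
Then
\begin{equation}\label{big}
\int(\partial_t\widehat F)(x,U(x))\,dx\ge L/2,
\end{equation}
while $|U|$, $\|\widehat F(x,\cdot)\|_{C^s}$, $V_p(U;e_1)$ and $V_q(\widehat F(\cdot,z);e_1)$ are bounded by $C$.

To control the other directions, we compress the variable $t$. Let $g\in C_c^2(]-1,2[^n)$ and $r\ge1$, and let $\xi=(\xi_1,\xi')$ be a unit vector. Then
\[
V_r(g;\xi)\le2^rV_r(g;e_1)+C_g|\xi'|,
\]
where $C_g$ depends on $g$ only through its $C^2$ norm. This is clear if $|\xi'|\ge1/2$. Otherwise, we parametrize the lines as $t\mapsto(t,y+t\xi'/\xi_1)$, with measure $|\xi_1|\,dy$. The inequality then follows because $g(t,y+t\xi'/\xi_1)-g(t,y)$ has bounded support and $t$-derivative at most $C_g|\xi'|$.

For $0<\eta<1$, let $g^\eta(t,y):=g(t/\eta,y)$ and $\xi^\eta:=(\xi_1,\eta\xi')$. A linear change of variables gives
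\[
V_r(g^\eta;\xi)=|\xi^\eta|\,V_r\big(g;\xi^\eta/|\xi^\eta|\big)\le2^rV_r(g;e_1)+C_g\eta .
\]
We apply this compression to $U$ and to all the functions $\widehat F(\cdot,z)$, with $\eta$ small. It does not change the integral in \eqref{big}. Thus we may assume that $V_p(U)\le C$ and $\|\widehat F\|\le C$.

Choose disjoint cubes $x_i+\delta_i\,]-1,2[^n$, with $0<\delta_i\le2^{-i}$, inside a compact subset of $\Omega$. Let $U_i$ and $\widehat F_i$ correspond to $L=i\,\delta_i^{1-n-s}$, and set
\[
u(x):=\sum_i\delta_i\,U_i\Big(\frac{x-x_i}{\delta_i}\Big),\qquad
B_i(x,z):=\delta_i^s\,\widehat F_i\Big(\frac{x-x_i}{\delta_i},\frac z{\delta_i}\Big).
\]
Then $u$ is continuous, $V_p(u)^{1/p}\le C\sum_i\delta_i$, and $\|B_i\|\le C$. The integral in \eqref{blowup} is at least $i/2$.

\medskip\noindent{\sc Step 3.}
The continuous functions $B$ with $\|B\|<\infty$ form a Banach space, by the lower semicontinuity of $V_q$. Let $\phi\in C_c^\infty(\Omega)$ be equal to $1$ near the projections on $\Omega$ of the supports of all the $B_i$. For fixed $\eps$, the first components of $\int\phi X_\eps\,dx$ and $\int\phi Z_\eps\,dx$ are bounded linear functionals of $B$, because $k<s$.

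For $B=B_i$, the first functional tends to the integral in \eqref{blowup} as $\eps\to0$. The second tends to its opposite, by Theorem \ref{main}(c), since $J_u=\emptyset$ and $v\nabla\phi=0$. Hence both families of functionals are unbounded in norm along any sequence $\eps\to0$. By the Banach--Steinhaus theorem, each family is unbounded at a residual set of functions $B$. We choose $B$ in the intersection of the two sets.

\medskip\noindent{\sc Step 4.}
Finally, let $p=1$. The failure of \eqref{star} then means that $s=1$. Adding dummy variables, it is enough to consider $n=d=1$ and $[0,1]\subset\Omega$.

Let $u$ be the Cantor function, extended by constants. Let $z_i$ be its value on the $i$-th gap $I_i$ of the Cantor set. Put
\[
B(x,z):=\sum_ir_i\,\mathbf 1_{I_i}(x)\,\chi\Big(\frac{z-z_i}{r_i}\Big),\qquad r_i>0,\quad\|\chi\|_\infty\sum_ir_i\le\frac14 .
\]
Then $\|B\|<\infty$, every function $B(x,\cdot)$ is smooth, and $v=0$. We have $(D_zB)(x,u(x))=\mathbf 1_{[0,1]}(x)$ a.e., so $Z_\eps$ converges to the probability measure $Du$. On the other hand,
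\[
\int|X_\eps|\,dx\le2\|\chi\|_\infty\sum_ir_i\le\frac12 .
\]
Since $J_u=\emptyset$, formula \eqref{chain} cannot hold. \qed

\end{document}
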